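\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\snr}{\textnormal{SNR}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\boldsymbol{\omega}}
\newcommand{\OL}[1]{O_{L^{#1}}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of the Capacity Lower Bound for the SSFM Model of Optical Fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The split-step Fourier method (SSFM) model of optical fiber with $K$ segments is studied at high signal-to-noise ratio $\snr$. Sefidgaran and Yousefi stated a lower bound on its capacity, with pre-log $1/2$ for $K\geq\snr^{2/3}$ and a smaller pre-log when $K$ grows more slowly. A short proof is given here. It uses one summation by parts, applied twice, and the Gaussian bound on entropy.

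For lossless fiber, the proof gives the whole theorem in a stronger form: the exponent $2/3$ is lowered to $5/8$, and every pre-log below $1/2$ is increased. For fiber with loss, it gives the theorem for $K\to\infty$, and for $K=\snr^{1/\delta}$ with $\delta\notin[1,2)$. Some such restriction is necessary: a lossy fiber is exhibited for which the stated bound is false at $\delta=10/7$.
\end{abstract}

\begin{IEEEkeywords}
Channel capacity, optical fiber, split-step Fourier method, averaging, resonance.
\end{IEEEkeywords}

\section{Introduction}

Propagation in optical fiber obeys the stochastic nonlinear Schr\"odinger equation. The split-step Fourier method (SSFM) turns this equation into a channel on $\mathbb C^n$ made of $K$ identical segments. Its capacity $\mathcal C(\snr,K)$ is hard to evaluate, because nonlinearity makes the phases random and dispersion carries this randomness into the amplitudes.

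For lossless fiber the capacity is at most $\log(1+\snr)$ \cite{KYK}. Without dispersion its pre-log is $1/2$, attained with a half-Gaussian amplitude \cite{YK}, as in the phase noise channel \cite{Lap}. With dispersion and fixed $K$, the pre-log drops to $1/(2n)$ \cite{You}. Keykhosravi, Agrell and Durisi combined direct detection with a second-moment bound on entropy, and obtained a rate that saturates at $\frac12\log K+O(1)$ \cite{KAD}.

The closest work is that of Sefidgaran and Yousefi \cite{SY}, who take $K=\snr^{1/\delta}$ and bound the pre-log for every $\delta>0$. Their proof uses an auxiliary fading channel, an expansion of a product of random matrices, an induction on three claims carried out in five ranges of $\delta$, and a continuity argument for mutual information. We know of no other proof.

This paper makes three contributions.

\textit{a)} We give a direct proof that treats all $\delta$ together. Since capacity cannot decrease with the allowed power, the branches with pre-log below $1/2$ follow from the branch with pre-log $1/2$. For that branch, we send amplitudes whose nonlinear phase shifts are not in resonance. Summation by parts then shows that the coupling between the samples cancels. No result of \cite{SY} is used.

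\textit{b)} For lossless fiber, which is the case announced in the abstract of \cite{SY}, the resulting bound is stronger for every $\delta>3/2$.

\textit{c)} The theorem in \cite{SY} is also stated for fiber with loss. We prove it there except when $1\leq\delta<2$, and we show by a counterexample that it does not hold throughout this range. The counterexample plays no part in the proof of the lower bound.

The tools have earlier sources. The half-Gaussian input is from \cite{Lap,YK}, the entropy step is in the spirit of \cite{KAD}, and monotonicity in power was emphasized by Agrell \cite{Agr}. Removing a nonresonant term by summation by parts is classical averaging \cite{LM}; see \cite{HM,DH} for its use in anharmonic chains. The counterexample rests on scattering by resonances \cite{Nei}, on the entropy accounting of \cite{KYK}, and on the commutator idea of hypocoercivity \cite{Vil}.

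Sections~\ref{sec:not} and~\ref{sec:model} fix the notation and the model. Section~\ref{sec:res} states the results. Section~\ref{sec:out} reduces the lower bound to three lemmas, and Section~\ref{sec:proofs} contains the proofs. Section~\ref{sec:conc} concludes, and the counterexample is in the Appendix.

\section{Notation}\label{sec:not}

Logarithms are natural, and $j=\sqrt{-1}$. Vectors are bold, and $\vc u^*$ is the conjugate transpose. The expressions $|\vc u|^2$ and $e^{j\boldsymbol\theta}\vc u$ are taken entry by entry. Derivatives on $\mathbb C^n$ are real derivatives.

The constants in $O(\cdot)$, $\gtrsim$ and $\asymp$ may depend on the fiber and on $n$, but not on $\snr$ or $K$. We write $T=\OL{p}(t)$ if $(\E|T|^p)^{1/p}=O(t)$. We use Burkholder's inequality \cite{Bur} in the following form: if $N_1,\dots,N_K$ are martingale differences and each is $\OL8(t)$, then $\sum_i N_i=\OL8(t\sqrt K)$.

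\section{Split-Step Fourier Model}\label{sec:model}

We use the model of \cite[Sec.~III]{SY}, in units in which the fiber length and the total noise power per sample are $1$. This only rescales the nonlinearity parameter $\gamma$. Put $\eps=1/K$. Starting from $\vc V_1=\vc X\in\mathbb C^n$, segment $i$ computes
\begin{align*}
\boldsymbol\Phi_i&=\frac{\gamma\eps}{M}\sum_{m=1}^M|\vc V_i+\vc W_i(m)|^2,\\
\vc U_i&=e^{j\boldsymbol\Phi_i}(\vc V_i+\vc Z_i),\qquad \vc V_{i+1}=\mathrm D\vc U_i,
\end{align*}
and the output is $\vc Y=\vc V_{K+1}$. The $\vc W_i$ are independent random walks with $\mathcal N_{\mathbb C}(0,\frac\eps M\mathrm I_n)$ steps, and $\vc Z_i=\vc W_i(M)$. The linear step is
\[
\mathrm D=e^{\eps\mathrm C},\qquad \mathrm C=\mathrm F^{-1}\diag(\zeta_\ell+jd_\ell)\,\mathrm F .
\]
Here $\mathrm F$ is the DFT matrix, and the real numbers $\zeta_\ell$ and $d_\ell$ are the total loss and dispersion values. Let $\zeta$ be the mean of the $\zeta_\ell$, and let
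\[
a=\frac{\zeta e^{2\zeta}}{e^{2\zeta}-1}\qquad(a=\tfrac12\text{ if }\zeta=0).
\]
The fiber is \emph{lossless} if every $\zeta_\ell$ is zero. We need two facts about $\mathrm C$: its diagonal entries have real part $\zeta$, and it is skew-Hermitian if the fiber is lossless.

The capacity $\mathcal C(\snr,K)$ is the supremum of $\frac1nI(\vc X;\vc Y)$ subject to $\E\|\vc X\|^2\leq n\,\snr$.

Put $\vc U_0=\mathrm D^{-1}\vc X$ and $\om(\vc u)=\gamma\eps|\vc u|^2$. One segment then reads
\begin{equation}\label{eq:step}
\vc S_i=\mathrm D\vc U_{i-1}+\vc Z_i,\qquad
\vc U_i=e^{j(\om(\vc S_i)+\boldsymbol\psi_i)}\vc S_i ,
\end{equation}
where $\boldsymbol\psi_i=\boldsymbol\Phi_i-\om(\vc S_i)$. Let $w_i=\max_m\|\vc W_i(m)\|$. By Doob's inequality, $w_i=\OL p(\sqrt\eps)$ for each $p$, uniformly in $M$. Expanding the squares gives
\begin{equation}\label{eq:psi}
\boldsymbol\psi_i=\boldsymbol\psi_i'+O(\eps w_i^2),\qquad
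\boldsymbol\psi_i'=O(\eps\|\vc V_i\|w_i),
\end{equation}
with $\boldsymbol\psi'_i$ real-linear in $\vc W_i$.

\section{A Capacity Lower Bound}\label{sec:res}

Theorem~1 of \cite{SY} makes two assertions as $\snr\to\infty$. The first is
\begin{equation}\label{eq:SY1}
\liminf_{K\to\infty}\mathcal C(\snr,K)\geq\tfrac12\log(1+\snr)+\tfrac12\log a+o(1).
\end{equation}
The second is that, for $K=\snr^{1/\delta}$ rounded to an integer,
\begin{equation}\label{eq:SY2}
\mathcal C(\snr,K)\geq r(\delta)\log(1+a\,\snr)+O(1),
\end{equation}
with $o(1)$ in place of $O(1)$ if $\delta\leq3/2$. The pre-log is
\[
r(\delta)=\begin{cases}1/2,&0<\delta\leq3/2,\\ (3-\delta)/(2\delta),&3/2\leq\delta\leq2,\\ 1/(2\delta),&\delta\geq2.\end{cases}
\]
We prove the following uniform statement.

\begin{theorem}\label{th:main}
For every $\epsilon_0>0$ there is a constant $c$, independent of $M$, such that
\[
\mathcal C(\snr,K)\geq\tfrac12\log(a\,\snr)-\epsilon_0
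\]
whenever $\snr\geq c$ and one of the following holds:
\begin{itemize}
\item[(i)] $K\geq c\,\snr$;
\item[(ii)] the fiber is lossless and $K\geq c\,\snr^{5/8}$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
For every fiber, \eqref{eq:SY1} holds, and \eqref{eq:SY2} holds with pre-log $\min\{\frac12,\frac1{2\delta}\}$ and with error $o(1)$ if $\delta<1$. For lossless fiber, \eqref{eq:SY2} holds with pre-log $\min\{\frac12,\frac4{5\delta}\}$ and with error $o(1)$ if $\delta<8/5$.
\end{corollary}

\begin{proof}
In the three claims with error $o(1)$, condition (i) or (ii) eventually holds for every $c$. For the other claims take $\epsilon_0=1$, and lower the power to $\min\{\snr,K/c\}$ or to $\min\{\snr,(K/c)^{8/5}\}$. Lowering the power cannot increase the capacity.
\end{proof}

We have $\min\{\frac12,\frac4{5\delta}\}\geq r(\delta)$, with strict inequality for $\delta>3/2$. Thus Corollary~\ref{cor} contains all of \cite[Thm.~1]{SY} for lossless fiber. With loss, it contains everything except the pre-log for $1<\delta<2$ and the $o(1)$ term at $\delta=1$. This exception cannot be removed altogether.

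\begin{theorem}\label{th:false}
Let $n=2$, $d_1=d_2=0$, $\zeta_1<\zeta_2<0$ and $\gamma>0$, and fix any $M$. There is $\eta>0$ such that, for $K\asymp\snr^{7/10}$,
\[
\mathcal C(\snr,K)\leq\bigl(\tfrac12-\eta+o(1)\bigr)\log\snr .
\]
Hence \eqref{eq:SY2} fails for this fiber at $\delta=10/7$.
\end{theorem}

\begin{proof}
See the Appendix.
\end{proof}

\begin{remark}
The proof of \cite[Lemma~4]{SY} is carried out for $\zeta=0$, and loss is then said not to affect the convergence rate. However, loss makes the phase shifts $\om$ drift. When $K\ll\snr$, their differences cross many multiples of $2\pi$, and each crossing gives the amplitudes a random kick. This is the mechanism behind Theorem~\ref{th:false}.
\end{remark}

\section{Outline of the Proof of Theorem~\ref{th:main}}\label{sec:out}

If $\gamma=0$, then $\vc Y$ is $e^{\mathrm C}\vc X$ plus Gaussian noise of bounded covariance, and the capacity is at least $\log\snr-O(1)$. So assume $\gamma\neq0$. Fix a small $\kappa>0$ and set
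\begin{align*}
s&=\sqrt{(1-\sqrt\kappa)\snr},&\Lambda&=\min\{s,K/s\},\\
\Omega&=\eps s\Lambda=\min\{\eps s^2,1\},&\rho&=\frac1\Lambda+\frac s{\Lambda^4}.
\end{align*}
The amplitudes will be of order $s$. They can move by a small multiple of $\Lambda$ before they meet a resonance, and $\rho$ will bound the effect of the coupling. Under (i) or (ii), $\rho\to0$ as $c\to\infty$. Under (i), $\Lambda=s$.

\subsection{Input distribution}

Let $\mathcal K=\{\vc k\in\mathbb Z^n:1\leq\|\vc k\|_1\leq4\}$. Let $\mathcal G$ be the set of $\vc r\in[\kappa s,s/\kappa]^n$ such that
\begin{equation}\label{eq:nr}
|1-e^{j\vc k\cdot\om(\vc r)}|\geq\kappa^4\Omega\quad\text{for all }\vc k\in\mathcal K.
\end{equation}
Let $\boldsymbol\xi$ consist of the absolute values of $n$ independent standard normal variables. Let $\vc R$ be $s\boldsymbol\xi$ conditioned to lie in $\mathcal G$. We transmit $\vc X=\mathrm D\vc R$, so that $\vc U_0=\vc R$.

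\begin{lemma}\label{lem:input}
With constants independent of $\kappa$,
\begin{align*}
\E\|\vc R\|^2&\leq ns^2(1+O(\kappa)),\\
h(\vc R)&\geq\tfrac n2\log(\pi es^2/2)-O(\sqrt\kappa).
\end{align*}
\end{lemma}

\begin{proof}
See Section~\ref{pr:input}.
\end{proof}

\subsection{Averaging}

Condition on $\vc R=\vc r\in\mathcal G$. From now on constants may depend on $\kappa$, but not on $\vc r$, $M$ or $c$, and $c$ is large in terms of $\kappa$.

Up to a constant factor, \eqref{eq:nr} also holds for $e^{\zeta z}\vc r$, $0\leq z\leq1$. Under (ii) this is because $\zeta=0$. Under (i) it is because all the phases $\vc k\cdot\om(e^{\zeta z}\vc r)$ lie in $[-\pi,\pi]$, where $|1-e^{jx}|\asymp|x|$. Moving the amplitudes by $O(b\Lambda)$ changes $\om$ by $O(b\Omega)$. Hence, for a small constant $b>0$, every $\vc u$ in
\[
\mathcal T=\bigcup_{0\leq z\leq1}\Bigl\{\vc u:\max_\ell\bigl|e^{-\zeta z}|u_\ell|-r_\ell\bigr|<2b\Lambda\Bigr\}
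\]
satisfies
\begin{equation}\label{eq:tube}
|u_\ell|\asymp s,\qquad|1-e^{j\vc k\cdot\om(\vc u)}|\gtrsim\Omega\quad(\vc k\in\mathcal K).
\end{equation}

Until Section~\ref{pr:main}, replace $\vc W_i$ by zero whenever $w_i>1$. The noise remains symmetric and independent of the past. Define the amplitude error
\[
E_{i,\ell}=e^{-\zeta\eps i}|U_{i,\ell}|-r_\ell .
\]
Let $\tau$ be the first $i$ with $\max_\ell|E_{i,\ell}|>b\Lambda$, or $K$ if there is none. For $i\leq\tau$ we have $\vc S_i-\vc U_{i-1}=O(1)$. So the line segment from $\vc U_{i-1}$ to $\vc S_i$ lies in $\mathcal T$, and so does $\vc U_i$.

\begin{definition}
A function $g$ on $\mathcal T$ is \emph{slow} if its derivatives of order $p=0,1,2$ are $O(\Lambda^{-p})$. It is a \emph{mode} of index $\vc k\in\mathcal K$ if it is slow and $g(e^{j\boldsymbol\theta}\vc u)=e^{j\vc k\cdot\boldsymbol\theta}g(\vc u)$ for all $\boldsymbol\theta\in\mathbb R^n$.
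\end{definition}

Products of slow functions are slow. The function
\[
q_{\vc k}(\vc u)=\frac{\Omega}{1-e^{-j\vc k\cdot\om(\vc u)}}
\]
is slow by \eqref{eq:tube}, because $\nabla\om=O(\Omega/\Lambda)$ and $\nabla^2\om=O(\Omega/\Lambda^2)$. Write $\dot f(\vc u)$ for the derivative of $f$ at $\vc u$ in the direction $\mathrm C\vc u$, and put
\[
\avg g=\eps\sum_{i=1}^\tau e^{-\zeta\eps i}g(\vc U_{i-1}).
\]

\begin{lemma}\label{lem:avg}
If $g$ is a mode of index $\vc k$ and $f=q_{\vc k}g$, then
\begin{equation}\label{eq:avg}
s\avg g=-\avg{\dot f}/\Lambda+\OL8(\rho).
\end{equation}
In particular, $\avg g=\OL8(\Lambda^{-2})$.
\end{lemma}

\begin{proof}
See Section~\ref{pr:avg}.
\end{proof}

\subsection{Output amplitudes}

Lemma~\ref{lem:avg}, applied once under (i) and twice under (ii), shows that only the additive noise moves the amplitudes.

\begin{lemma}\label{lem:amp}
For each $\ell$, $E_{\tau,\ell}=\OL8(1)$ and $\E E_{\tau,\ell}^2\leq\frac1{4a}+O(\rho)$.
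\end{lemma}

\begin{proof}
See Section~\ref{pr:amp}.
\end{proof}

The theorem then follows from the Gaussian bound on entropy (Section~\ref{pr:main}).

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:input}}\label{pr:input}

The event $\boldsymbol\xi\notin[\kappa,1/\kappa]^n$ has probability $O(\kappa)$. Inside this cube, fix $\vc k\in\mathcal K$ and vary one coordinate $\xi_\ell$ with $k_\ell\neq0$. The phase $\vc k\cdot\om(s\boldsymbol\xi)$ is monotone in $\xi_\ell$. Its slope has size $\gtrsim\eps s^2\kappa$, and its range has length $O(\eps s^2\kappa^{-2})$. So \eqref{eq:nr} fails on $O(1+\eps s^2\kappa^{-2})$ intervals, each of length $O(\kappa^3\Omega/(\eps s^2))$. Their total length is $O(\kappa)$. As $\xi_\ell$ has a bounded density, $\Pr(s\boldsymbol\xi\notin\mathcal G)=O(\kappa)$.

This gives the first claim. By the Cauchy--Schwarz inequality it also gives $\E\|\vc R/s\|^2\geq n-O(\sqrt\kappa)$. The second claim follows from
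\[
h(\vc R/s)=\log\Pr(s\boldsymbol\xi\in\mathcal G)+\tfrac n2\log\tfrac\pi2+\tfrac12\E\|\vc R/s\|^2 .
\]

\subsection{Proof of Lemma~\ref{lem:avg}}\label{pr:avg}

Let $\tilde f=e^{-j\vc k\cdot\om}f$. Then $f-\tilde f=\Omega g$, and \eqref{eq:step} gives $\tilde f(\vc U_i)=e^{j\vc k\cdot\boldsymbol\psi_i}f(\vc S_i)$. Hence, for $i\leq\tau$,
\begin{multline}\label{eq:parts}
\Omega g(\vc U_{i-1})=\bigl[\tilde f(\vc U_i)-\tilde f(\vc U_{i-1})\bigr]\\
-\bigl[e^{j\vc k\cdot\boldsymbol\psi_i}f(\vc S_i)-f(\vc U_{i-1})\bigr].
\end{multline}
We have $\vc S_i-\vc U_{i-1}=\eps\mathrm C\vc U_{i-1}+\vc Z_i+O(\eps^2s)$. Also $\eps s\leq1/\Lambda$ and $\eps\leq\Lambda^{-2}$, so \eqref{eq:psi} gives $\boldsymbol\psi_i=O(w_i/\Lambda)$. Since $f$ is slow, Taylor's formula shows that the second bracket equals
\[
\eps\dot f(\vc U_{i-1})+N_i+O\Bigl(\frac{\eps^2s^2+w_i^2}{\Lambda^2}\Bigr),
\]
where
\[
N_i=\nabla f(\vc U_{i-1})[\vc Z_i]+jf(\vc U_{i-1})\,\vc k\cdot\boldsymbol\psi_i'=O(w_i/\Lambda).
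\]

Multiply \eqref{eq:parts} by $e^{-\zeta\eps i}$ and sum over $i\leq\tau$. The left side gives $s\Lambda\avg g$. The first bracket gives $O(1)$ by summation by parts, since $\tilde f$ is bounded and the weights have bounded variation. The $N_i$ are linear in $\vc W_i$, so they are martingale differences and give $\OL8(1/\Lambda)$. The remainders give $\OL8((\eps s^2+1)/\Lambda^2)$. Thus
\[
s\Lambda\avg g=-\avg{\dot f}+\OL8(1+s/\Lambda^3),
\]
which is \eqref{eq:avg}. The last claim follows from $\dot f=O(s/\Lambda)$ and $\Lambda\leq s$.

\subsection{Proof of Lemma~\ref{lem:amp}}\label{pr:amp}

For $m\neq\ell$ put
\[
G_{\ell m}(\vc u)=\mathrm C_{\ell m}u_\ell^*u_m,\qquad g_{\ell m}(\vc u)=\frac{G_{\ell m}(\vc u)}{s|u_\ell|}.
\]
Then $g_{\ell m}$ is a mode of index $\vc e_m-\vc e_\ell$, where the $\vc e_\ell$ are the unit vectors. For $i\leq\tau$ and $\vc u=\vc U_{i-1}$, expanding $|U_{i,\ell}|=|S_{i,\ell}|$ gives
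\begin{multline*}
|U_{i,\ell}|=e^{\zeta\eps}|u_\ell|+\eps s\sum_{m\neq\ell}\re g_{\ell m}(\vc u)\\
+\re\frac{u_\ell^*Z_{i,\ell}}{|u_\ell|}+O\Bigl(\eps^2s+\frac{w_i^2}s\Bigr).
\end{multline*}
Multiplying by $e^{-\zeta\eps i}$ and summing, we get
\[
E_{\tau,\ell}=\tilde Z_\ell+s\sum_{m\neq\ell}\re\avg{g_{\ell m}}+\OL8(1/\Lambda).
\]
The noise term $\tilde Z_\ell$ is a sum of martingale differences. So $\tilde Z_\ell=\OL8(1)$ and
\[
\E\tilde Z_\ell^2\leq\frac\eps2\sum_{i=1}^Ke^{-2\zeta\eps i}=\frac1{4a}+O(\eps).
\]
It remains to show that $s\re\avg g=\OL8(\rho)$ for $g=g_{\ell m}$.

Under (i), $\Lambda=s$, and Lemma~\ref{lem:avg} gives $s\avg g=\OL8(1/s)$.

Under (ii), we compute the term $\dot f=q\dot g+g\dot q$ in \eqref{eq:avg}, where $q=q_{\vc k}$ and $\vc k=\vc e_m-\vc e_\ell$. Since $\nabla g=O(1/s)$, we have $q\dot g=O(1)$. Differentiation gives
\[
\dot q=\frac{j|q|^2}{\Omega}\,\vc k\cdot\dot\om,\qquad
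\dot\omega_p=2\gamma\eps\sum_{p'\neq p}\re G_{pp'} .
\]
As $\mathrm C$ is skew-Hermitian, $G_{pp'}^*=-G_{p'p}$. Therefore
\[
\re(g\dot q)=-\frac{\gamma s}{\Lambda}\sum_{p\neq p'}(k_p-k_{p'})\,
\im\frac{|q|^2G_{\ell m}G_{pp'}}{s^3|u_\ell|}.
\]
The term $(p,p')=(m,\ell)$ vanishes, because $G_{\ell m}G_{m\ell}=-|G_{\ell m}|^2$ is real. In every other term the fraction is a mode, with the nonzero index $\vc e_m-\vc e_\ell+\vc e_{p'}-\vc e_p$. By Lemma~\ref{lem:avg}, its average is $\OL8(\Lambda^{-2})$. So $\re\avg{\dot f}=\OL8(1+s/\Lambda^3)$, and \eqref{eq:avg} gives $s\re\avg g=\OL8(\rho)$.

\subsection{Proof of Theorem~\ref{th:main}}\label{pr:main}

By Lemma~\ref{lem:input} and $\|\mathrm D\|=1+O(\eps)$, the input meets the power constraint if $\kappa$ is small and $c$ is large. The receiver forms
\[
\hat R_\ell=\min\bigl\{e^{-\zeta}|(\mathrm D^{-1}\vc Y)_\ell|,\ s/\kappa\bigr\}.
\]
If $\tau=K$ and no noise was replaced, then $|\hat R_\ell-R_\ell|\leq|E_{\tau,\ell}|$. In every case $|\hat R_\ell-R_\ell|\leq s/\kappa$. By Markov's inequality for eighth moments, $\Pr(\tau<K)=O(\Lambda^{-8})$, and some noise is replaced with probability $O(K^{-3})$. Hence, in the original channel,
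\[
\E(\hat R_\ell-R_\ell)^2\leq\frac1{4a}+O\Bigl(\rho+\frac{s^2}{\Lambda^8}+\frac{s^2}{K^3}\Bigr)=\frac1{4a}+O(\rho).
\]
A real variable with second moment $v$ has entropy at most $\frac12\log(2\pi ev)$. So
\begin{align*}
\tfrac1nI(\vc X;\vc Y)&\geq\tfrac1nh(\vc R)-\tfrac1n\textstyle\sum_\ell h(R_\ell-\hat R_\ell)\\
&\geq\tfrac12\log(a\,\snr)-O(\sqrt\kappa)-O(\rho).
\end{align*}
The constant in $O(\sqrt\kappa)$ does not depend on $\kappa$. Choose $\kappa$ small and then $c$ large. This proves the theorem.\hfill$\square$

\section{Conclusion}\label{sec:conc}

The capacity lower bound for the SSFM model follows from averaging along a nonresonant input. For lossless fiber this gives the theorem of \cite{SY} with a wider range and larger pre-logs. With loss, the theorem needs a restriction on $\delta$. For $1<\delta<2$ we prove only the pre-log $1/(2\delta)$, and we disprove the stated bound at one value of $\delta$, for loss that varies with frequency. The exact pre-log in this range, including for flat loss, and the constant at $\delta=1$ are not determined here.

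\appendix[Proof of Theorem~\ref{th:false}]

Write $P=\snr$, so that $\eps\asymp P^{-0.7}$. Constants may now depend on $M$, and $\eta>0$ is a small absolute constant. With $\chi=(\zeta_1-\zeta_2)/2\neq0$,
\[
\mathrm D=e^{\zeta\eps}\begin{pmatrix}\cosh\chi\eps&\sinh\chi\eps\\ \sinh\chi\eps&\cosh\chi\eps\end{pmatrix},\qquad\|\mathrm D\|\leq1 .
\]
The form $\Delta(\vc u)=|u_1|^2-|u_2|^2$ satisfies $\Delta(\mathrm D\vc u)=e^{2\zeta\eps}\Delta(\vc u)$.

Call an event \emph{negligible} if its probability is smaller than every power of $1/P$. Outside a negligible event, all $w_i\leq\sqrt\eps\log P$. For an input with $\|\vc x\|\leq P^{1/2+\eta}$, the triangle inequality then gives
\begin{equation}\label{eq:crude}
\begin{aligned}
\|\vc x\|-O(P^{0.4})&\lesssim\|\vc U_i\|\leq\|\vc x\|+O(P^{0.4}),\\
\Delta(\vc U_i)&=e^{2\zeta\eps(i-1)}\Delta(\vc x)+O(P^{0.9}).
\end{aligned}
\end{equation}

The first lemma below says that the phases carry almost no information. The second says that resonances blur one amplitude.

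\begin{lemma}\label{lem:phase}
Let $P^{0.4}\leq s\leq P^{0.6}$ and $\|\vc X\|\leq s$. There is $i\in[K/2,K]$ such that, with $R_\ell=|U_{i,\ell}|$ and $\varrho_\ell=\log(1+R_\ell)$,
\[
I(\vc X;\vc Y)\leq2\log s+h(\varrho_1,\varrho_2)+\tfrac12\log p_*+O(\log\log P).
\]
Here $p_*$ is the supremum of $\Pr(y\leq R_2\leq y+1\mid\vc X=\vc x)$ over $y$ and over the values $\vc x$ of $\vc X$.
\end{lemma}

\begin{lemma}\label{lem:kick}
For an input with $\|\vc x\|\leq P^{1/2+\eta}$ and $\Delta(\vc x)\geq P^{1-6\eta}$, for $i\in[K/2,K]$, and for all $y$,
\[
\Pr(y\leq|U_{i,2}|\leq y+1)=O(P^{-8\eta}).
\]
\end{lemma}

\subsection{Deduction of the theorem}

Split the inputs into five classes. Revealing the class to the receiver changes the mutual information by at most $\log5$, so it suffices to bound each class.

The class $\|\vc x\|>P^{1/2+\eta}$ has probability $p\leq2P^{-2\eta}$. The first noise step alone bounds its contribution by $2p\log(1+PKM/p)=o(1)$.

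To the other classes we apply Lemma~\ref{lem:phase}. Since $\E\varrho_\ell=O(\log P)$, we always have $h(\varrho_\ell)\leq O(\log\log P)$. For the class $\|\vc x\|\leq P^{1/2-\eta}$, take $s=P^{1/2-\eta}$. For the remaining three, take $s=P^{1/2+\eta}$.
\begin{itemize}
\item If $|\Delta(\vc x)|<P^{1-6\eta}$, then \eqref{eq:crude} gives $\E|\varrho_1-\varrho_2|=O(P^{-4\eta})$. So $h(\varrho_1,\varrho_2)\leq-4\eta\log P+O(\log\log P)$.
\item If $\Delta(\vc x)\geq P^{1-6\eta}$, then Lemma~\ref{lem:kick} gives $\frac12\log p_*\leq-4\eta\log P+O(1)$.
\item If $\Delta(\vc x)\leq-P^{1-6\eta}$, exchange the two coordinates.
\end{itemize}
In these four classes, $I(\vc X;\vc Y)\leq(1-2\eta+o(1))\log P$. Dividing by $n=2$ proves Theorem~\ref{th:false}.

\subsection{Proof of Lemma~\ref{lem:phase}}

\emph{Step 1: Choice of $i$.} Let $\mu=\eps/M$ and $T=KM$. By circular symmetry of the noise, the channel can be written as
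\[
\vc Q_{v+1}=\vc Q_v'+\vc B_{v+1},\qquad\vc Q_v'=\mathrm D_ve^{j\gamma\mu|\vc Q_v|^2}\vc Q_v,
\]
with $\vc Q_0'=\vc X$ and $\vc Q_T'=\vc Y$. The $\vc B_v$ are independent $\mathcal N_{\mathbb C}(0,\mu\mathrm I_2)$. The matrix $\mathrm D_v$ is $\mathrm D$ if $M$ divides $v$, and $\mathrm I_2$ otherwise. We have $|U_{i,\ell}|=|Q_{iM,\ell}|$. Since $\sqrt K\leq s$, we also have $\|\vc Q_v\|=\OL p(s)$ for every $p$.

Let $\boldsymbol\Sigma_v\in\mathbb C^2$ be the gradient at $\vc Q_v$ of the log-density of $\vc Q_v$ given $\vc X$. It equals $-\frac2\mu\E[\vc B_v|\vc X,\vc Q_v]$, so it has all moments. Let $A_{v,\ell}=\re(j\Sigma_{v,\ell}^*Q_{v,\ell})$ be the derivative of this log-density in the $\ell$th phase. Define $\boldsymbol\Sigma_v'$ and $A'_{v,\ell}$ in the same way for $\vc Q_v'$. Put $J_v^2=\E\|\boldsymbol\Sigma_v\|^2$.

When Gaussian noise is added, entropy grows at half the Fisher information per unit of real variance (de Bruijn's identity), and Fisher information decreases \cite{DCT}. Hence
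\[
h(\vc Q_{v+1}|\vc X)-h(\vc Q_v'|\vc X)\geq\mu J_{v+1}^2/4 .
\]
The maps $\vc Q_v\mapsto\vc Q'_v$ have constant Jacobians, with product $e^{4\zeta}$. Also $h(\vc Q_T|\vc X)-h(\vc Q_1|\vc X)\leq O(\log P)$. So $\mu\sum_{v\geq2}J_v^2=O(\log P)$. Let $u=\lceil K/s\rceil$. By averaging, some $t=iM\in[T/2,T]$ satisfies
\[
J:=1+J_t+J_{t-u}+\frac1u\sum_{v=t-u}^tJ_v=O(\sqrt{\log P}).
\]

\emph{Step 2: Smoothness in the phases.} Fix $\ell$ and omit it from scalars. We claim that
\begin{equation}\label{eq:hypo}
\E|Q_tA_t|=O(sJ).
\end{equation}
Let $\E_v$ denote expectation given $(\vc X,\vc Q_v,\vc Q_{v+1},\dots)$. Gaussian convolution commutes with translations and with rotations of one coordinate. Therefore $\E_{v+1}\boldsymbol\Sigma_v'=\boldsymbol\Sigma_{v+1}$ and $\E_{v+1}A_v'=A_{v+1}$. With $\varphi_v=\gamma\mu|Q_v|^2$, the chain rule gives
\begin{align}
(\mathrm D_v^*\boldsymbol\Sigma_v')_\ell&=e^{j\varphi_v}(\Sigma_v-2\gamma\mu Q_vA_v),\label{eq:shear}\\
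A_v&=A_v'+\re(\boldsymbol\Sigma_v'^{\,*}\mathrm H_v\vc Q_v'),\label{eq:ang}
\end{align}
where $\mathrm H_v=O(\eps)$ is a deterministic matrix.

In \eqref{eq:ang} substitute $\vc Q_v'=\vc Q_{v+1}-\vc B_{v+1}$ and apply $\E_{v+1}$. By \eqref{eq:shear}, $\|\boldsymbol\Sigma_v'\|\lesssim(1+\eps\|\vc Q_v\|^2)\|\boldsymbol\Sigma_v\|$. So H\"older's inequality gives
\[
\E_{v+1}A_v-A_{v+1}=\OL{3/2}\bigl(\eps sJ_{v+1}+\eps^{5/2}s^2J_v\bigr).
\]
Since $s\leq K$ and $\eps su=O(1)$, summation yields
\begin{equation}\label{eq:Aconst}
\E_tA_v=A_t+\OL{3/2}(J),\qquad t-u\leq v\leq t .
\end{equation}

Next let $\Psi_v=\varphi_v+\dots+\varphi_{t-1}$. Multiply \eqref{eq:shear} by $e^{j\Psi_{v+1}}$, apply $\E_{v+1}$ and then $\E_t$, and sum over $v$. The terms $\E_t[e^{j\Psi_v}\Sigma_v]$ telescope, which leaves
\[
\mu\sum_{v=t-u}^{t-1}\E_t\bigl[e^{j\Psi_v}Q_vA_v\bigr]=\OL1(J).
\]
Apart from the rotation, one step moves $Q_v$ by $\OL3(\eps s)$. So $e^{j\Psi_v}Q_v=Q_t+\OL3(1)$. Also $A_v=\OL{3/2}(sJ_v)$. With \eqref{eq:Aconst}, the left side is therefore $\mu u\,(Q_tA_t+\OL1(sJ))$. As $\mu u\asymp1/s$, this proves \eqref{eq:hypo}.

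\emph{Step 3: Entropy.} Write $\vc Q_t$ in polar coordinates $(\vc R,\boldsymbol\theta)$, and take entropies with respect to $d\vc r\,d\boldsymbol\theta$. A density $f$ on the circle satisfies $\sup f\leq1+\int|f'|$. With Jensen's inequality and \eqref{eq:hypo}, this gives
\begin{multline*}
-h(\theta_\ell|\vc X,\vc R,\theta_{3-\ell})
\leq\log\E\bigl[(1+R_\ell)(1+|A_{t,\ell}|)\bigr]-\E\varrho_\ell\\
\leq\log s-\E\varrho_\ell+\log O(J).
\end{multline*}
A radial density $f(r)=rp(r)$ satisfies $f(y)\leq\int_y^{y+1}(f+r|p'|)\,dr$. Apply this to $R_1$ given all the other variables. Apply it also to $R_2$ given $\vc X$, using the Cauchy--Schwarz inequality. The results are
\begin{align*}
-h(R_1|\vc X,R_2,\boldsymbol\theta)&\leq\log(1+J),\\
-h(R_2|\vc X)&\leq\tfrac12\log p_*+\log(1+J).
\end{align*}
The sum of these four bounds is an upper bound on $-h(\vc R,\boldsymbol\theta|\vc X)$. Moreover,
\[
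h(\vc R,\boldsymbol\theta)\leq h(\varrho_1,\varrho_2)+\E(\varrho_1+\varrho_2)+2\log2\pi .
\]
Since $I(\vc X;\vc Y)\leq I(\vc X;\vc Q_t)$, the lemma follows.

\subsection{Proof of Lemma~\ref{lem:kick}}

We ignore negligible events, and write $\tO(P^x)$ for $O(P^{x+C_0\eta})$ with an absolute constant $C_0$. Let $L=\lceil P^{0.4+22\eta}\rceil$. Condition on the state $\vc v$ that is $L$ segments before the one in the lemma. Renumber so that $\vc U_0=\vc v$ and the state of interest is $\vc U_L$. By \eqref{eq:crude}, $\|\vc v\|\lesssim P^{1/2+\eta}$ and $\Delta(\vc v)\gtrsim P^{1-6\eta}$. Put
\[
\nu_i=\Phi_{i,1}-\Phi_{i,2},\qquad\Theta_i=\nu_1+\dots+\nu_i .
\]

\emph{Step 1: The amplitude.} Let $\tilde{\vc U}_i=e^{-\zeta\eps i}e^{-j(\boldsymbol\Phi_1+\dots+\boldsymbol\Phi_i)}\vc U_i$. One segment changes this vector by $\tO(P^{-0.2})$, so $\tilde{\vc U}_i=\vc v+\tO(P^{0.2})$ for $i\leq L$. The increment of its second entry is $\chi\eps e^{j\Theta_{i-1}}\tilde U_{i-1,1}+O(\eps^2\|\vc v\|)$ plus a noise term. The noise terms are independent Gaussians, and their sum is $\tO(P^{-0.15})$. Hence
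\begin{equation}\label{eq:born}
\tilde U_{L,2}=v_2+\chi\eps v_1\sum_{i=0}^{L-1}e^{j\Theta_i}+\tO(P^{-0.1}).
\end{equation}

\emph{Step 2: The phase.} By \eqref{eq:psi}, $\nu_i=\gamma\eps\Delta(\vc U_i)+\tO(P^{-0.55})$. Also
\[
\Delta(\vc U_i)=e^{2\zeta\eps}\Delta(\vc U_{i-1})+2\|\vc V_i\|b_i+O(w_i^2),
\]
where the variables $b_i=\re(V_{i,1}^*Z_{i,1}-V_{i,2}^*Z_{i,2})/\|\vc V_i\|$ are independent $\mathcal N(0,\eps/2)$. Their partial sums are $\tO(P^{-0.15})$, and $\|\vc V_i\|=\|\vc v\|+\tO(P^{0.2})$. Put
\[
\nu_i^0=\gamma\eps e^{2\zeta\eps i}\Delta(\vc v),\qquad\lambda=2|\zeta|\gamma\eps^2\Delta(\vc v),
\]
so that $P^{-0.4-6\eta}\lesssim\lambda\lesssim P^{-0.4+2\eta}$. The recursion gives
\begin{align*}
\nu_i-\nu_{i+1}&=\lambda+\tO(P^{-0.55}),\\
\nu_i&=\nu_i^0+2\gamma\eps\|\vc v\|(b_1+\dots+b_i)+\tO(P^{-0.45}).
\end{align*}
Thus $\nu_i$ is decreasing, and $\nu_i=\nu_i^0+\tO(P^{-0.35})$. Summing the second line gives $\Theta_i=\Gamma_i+\tO(P^{-0.05})$, where
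\[
\Gamma_i=\sum_{l=1}^i\bigl(\nu_l^0+2\gamma\eps\|\vc v\|(i-l+1)b_l\bigr).
\]

\emph{Step 3: Stationary phase.} Let $L_0=\lceil P^{0.22}\rceil$. Let $i_1<\dots<i_m$ be the indices in $(L_0,L-L_0)$ at which $\nu^0_i$ passes a multiple of $2\pi$. Their gaps are $\asymp1/\lambda$, so $m\gtrsim P^{16\eta}$ and $m=\tO(1)$. For $|l|\leq L_0$ we have, modulo $2\pi$,
\begin{align*}
\nu_{i_k+l}&=-\lambda l+\tO(P^{-0.35}),\\
\Theta_{i_k+l}&=\Gamma_{i_k}-\lambda l^2/2+\tO(P^{-0.05}).
\end{align*}
These indices contribute $Fe^{j\Gamma_{i_k}}+\tO(P^{0.17})$ to the sum in \eqref{eq:born}, where $F=\sum_{|l|\leq L_0}e^{-j\lambda l^2/2}$. Comparison with the Fresnel integral gives
\[
|F|=\sqrt{2\pi/\lambda}+O\bigl(\lambda L_0^2+(\lambda L_0)^{-1}\bigr)\asymp\lambda^{-1/2}.
\]

For the other indices we use the Kusmin--Landau inequality \cite{Mor}: if the differences of $\Theta_i$ are monotone and lie in one interval $[2\pi p+\vartheta,2\pi(p+1)-\vartheta]$ with $p\in\mathbb Z$, then $\sum e^{j\Theta_i}=O(1/\vartheta)$. Between two consecutive blocks it applies with $\vartheta\asymp\lambda L_0$ and gives $\tO(P^{0.18})$. In each of the two end pieces, discard the $O(\lambda^{-1/2})$ indices with $\nu_i$ within $\sqrt\lambda$ of $2\pi\mathbb Z$. The inequality bounds the rest by $O(\lambda^{-1/2})$. So, for small $\eta$,
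\begin{equation}\label{eq:kicks}
\sum_{i=0}^{L-1}e^{j\Theta_i}=F\Bigl(\sum_{k=2}^me^{j\Gamma_{i_k}}+O(1)\Bigr).
\end{equation}

\emph{Step 4: The kicks are independent.} Given $b_1,\dots,b_{i_{k-1}}$, the variable $\Gamma_{i_k}$ is Gaussian with variance
\[
\asymp\eps^3\|\vc v\|^2\lambda^{-3}\gtrsim P^{0.1-12\eta}.
\]
Modulo $2\pi$, a Gaussian of variance $\sigma^2\geq1$ is within $O(e^{-\sigma^2/2})$ of uniform in total variation. So, up to a negligible error, the $e^{j\Gamma_{i_k}}$ with $k\geq2$ are independent and uniform on the circle.

We have $|\chi\eps v_1F|\asymp|v_1|/\sqrt{\Delta(\vc v)}\geq1$. By \eqref{eq:born} and \eqref{eq:kicks}, the event in the lemma therefore confines $\sum_{k\geq2}e^{j\Gamma_{i_k}}$ to a fixed annulus of width $O(1)$.

Finally we use the Berry--Esseen theorem for convex sets \cite{Ben}. For a sum of $m$ i.i.d.\ centered vectors in $\mathbb R^2$ with nonsingular covariance and finite third moment, the probability of any convex set is within $O(m^{-1/2})$ of its Gaussian value. The annulus is a difference of two discs, and its Gaussian probability is $O(m^{-1/2})$. Hence the event has probability $O(m^{-1/2})=O(P^{-8\eta})$.\hfill$\square$

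\begin{thebibliography}{99}

\bibitem{KYK} G. Kramer, M. I. Yousefi, and F. R. Kschischang, ``Upper bound on the capacity of a cascade of nonlinear and noisy channels,'' arXiv:1503.07652, 2015.

\bibitem{YK} M. I. Yousefi and F. R. Kschischang, ``On the per-sample capacity of nondispersive optical fibers,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~11, 2011.

\bibitem{Lap} A. Lapidoth, ``On phase noise channels at high SNR,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2002.

\bibitem{You} M. I. Yousefi, ``The asymptotic capacity of the optical fiber,'' arXiv:1610.06458, 2016.

\bibitem{KAD} K. Keykhosravi, E. Agrell, and G. Durisi, ``Rates achievable on a fiber-optical split-step Fourier channel,'' arXiv:1512.01843, 2015.

\bibitem{SY} M. Sefidgaran and M. Yousefi, ``Lower bound on the capacity of the continuous-space SSFM model of optical fiber,'' arXiv:2011.11341, 2020.

\bibitem{Agr} E. Agrell, ``The channel capacity increases with power,'' arXiv:1108.0391, 2011.

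\bibitem{LM} P. Lochak and C. Meunier, \emph{Multiphase Averaging for Classical Systems}. Springer, 1988.

\bibitem{HM} M. Hairer and J. C. Mattingly, ``Slow energy dissipation in anharmonic oscillator chains,'' \emph{Comm. Pure Appl. Math.}, vol.~62, no.~8, pp.~999--1032, 2009.

\bibitem{DH} W. De Roeck and F. Huveneers, ``Asymptotic localization of energy in non-disordered oscillator chains,'' arXiv:1305.5127, 2013.

\bibitem{Nei} A. I. Neishtadt, ``Scattering by resonances,'' \emph{Celestial Mech. Dynam. Astronom.}, vol.~65, 1997.

\bibitem{Vil} C. Villani, ``Hypocoercivity,'' \emph{Mem. Amer. Math. Soc.}, vol.~202, no.~950, 2009.

\bibitem{Bur} D. L. Burkholder, ``Distribution function inequalities for martingales,'' \emph{Ann. Probab.}, vol.~1, no.~1, 1973.

\bibitem{DCT} A. Dembo, T. M. Cover, and J. A. Thomas, ``Information theoretic inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, no.~6, 1991.

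\bibitem{Mor} L. J. Mordell, ``On the Kusmin--Landau inequality for exponential sums,'' \emph{Acta Arith.}, vol.~4, 1958.

\bibitem{Ben} V. Bentkus, ``A Lyapunov-type bound in $\mathbb R^d$,'' \emph{Theory Probab. Appl.}, vol.~49, no.~2, 2005.

\end{thebibliography}

\end{document}
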